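\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Asymptotically exact lattice equation for nonlinear evolution in periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-band lattice equation is derived for the cubic nonlinear Schr\"odinger equation with a periodic
potential of any fixed depth. Its error is bounded rigorously for states that may fill the whole Brillouin zone.
The equation combines the exact band dispersion with two on-site Kerr terms, which act on linearly filtered amplitudes.
It is proved that the lowest band never excites another band by resonant four-wave mixing.
For this band and a small norm $N$, the relative error is $O(N\log(1/N))$ over times long enough for nonlinear
effects of order one. Apart from the logarithm, no one-band model can do better.
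A lattice equation with the exact dispersion has this accuracy if and only if it reproduces the mixing of Bloch waves
of equal group velocity. Every such equation with a single on-site term, including the one proposed by Matuszewski,
makes an error of order one.
\end{abstract}

\maketitle

Light in a waveguide array and a condensate in an optical lattice are both governed by the nonlinear Schr\"odinger
equation (NLS) with a periodic potential~\cite{Reviews}. In both settings it is usual to replace the wave field by one
amplitude per cell. The resulting lattice equations are much easier to analyze, and it is important to know which of them
actually follow the solutions of the NLS.

Two limits are well understood. For a deep potential, the expansion in Wannier functions~\cite{Alfimov} reduces to the
tight-binding equation, for which error bounds were proved in Refs.~\cite{PS,Sacchetti}.
At a fixed depth, envelope equations have been justified for one spectrally narrow wavepacket~\cite{Busch,Dohnal}
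and for finitely many of them~\cite{GMS}. Matuszewski~\cite{Mat} proposed to cover the ground between these limits by
keeping the full dispersion of one band and replacing each Bloch wave in the nonlinear term by its main Fourier component.
The resulting on-site equation was supported by simulations, but its error was not estimated.
The complete one-band Wannier equation~\cite{Alfimov} keeps all overlap integrals, but still neglects transitions
to other bands. I know of no error bound for either equation at a fixed depth and for a broad spectrum.

In this letter such a bound is proved, and the lattice equations that obey it are characterized.
They include the complete Wannier equation and a new equation with only two on-site terms, but not the equation of Ref.~\cite{Mat}.
The underlying idea, that waves with different group velocities interact only weakly, is due to earlier work.
It appears in the superposition principle of Babin and Figotin~\cite{BF}, and in the division lemmas and bilinear estimates of
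Ifrim and Tataru~\cite{IT} for convex dispersion laws. A Bloch band is not convex. It has inflection points,
pairs of distinct waves with equal velocity, and nontrivial four-wave resonances~\cite{HM}. These features determine
the form of the new equation.

With the units and signs of Ref.~\cite{Mat}, the NLS is
\begin{equation}\label{NLS}
i\partial_t u=-Hu+\sigma|u|^2u,\qquad H=-\partial_x^2+U(x),\qquad \sigma=\pm1,
\end{equation}
where $U$ is real, bounded and has period 1. Fix an isolated band, that is, one separated by gaps from the rest of the spectrum.
Let $E(k)$ be its energy and $\nu(x,k)$ its Bloch function, with $\nu(x+1,k)=\re^{ik}\nu(x,k)$ and $\int_0^1|\nu|^2\rd x=1$.
Both can be taken real analytic on the circle $k\in\mathbb R/2\pi\mathbb Z$, so that the Wannier function
$w=(2\pi)^{-1}\int\nu\,\rd k$ and its derivative decay exponentially~\cite{Kohn}.
The energies of the other bands are denoted by $E^{(l)}(k)$, with all bands numbered upwards from zero.
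A sequence $\phi\in\ell^2$ represents the field
\[
u_\phi(x)=\sum_n\phi_n w(x-n)=\frac1{\sqrt{2\pi}}\int\tilde\phi(k)\nu(x,k)\,\rd k,\qquad
\tilde\phi(k)=\frac1{\sqrt{2\pi}}\sum_n\phi_n\re^{-ikn},
\]
whose norm is $N=\int|u_\phi|^2\rd x=\sum_n|\phi_n|^2$. Below, $\|\cdot\|_p$ is the $\ell^p$ or $L^p$ norm, and $c,C$ are positive
constants independent of the solution and of time.

The group velocity $v=E'$ has exactly two critical points $\pm k_*$, with $0<k_*<\pi$ and $E'''(\pm k_*)\ne0$.
This is a theorem of Korotyaev, see Ref.~\cite{Cuccagna}. For bounded $U$ it follows from the Herglotz representation of the
quasimomentum~\cite{MO}: inside the band $|\rd k/\rd E|={\rm const}+\pi^{-1}\int\ell(s)(s-E)^{-2}\rd s$, where the Lyapunov
exponent $\ell\ge0$ vanishes on the spectrum. This function has a positive second derivative and diverges at both band edges, where $E''\neq0$.
Consequently each $k\ne\pm k_*$ has exactly one partner $k^\sharp\ne k$ with
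\[
v(k^\sharp)=v(k).
\]
Put $(\pm k_*)^\sharp=\pm k_*$. The map $k\mapsto k^\sharp$ is analytic by the Morse lemma. It reverses orientation,
exchanges the arcs $|k|<k_*$ and $|k|>k_*$, on which $E''$ has opposite signs, and sends $0$ to $\pi$.

Call $\bk=(k_0,k_1,k_2,k_3)$ a quartet if $k_0=k_1-k_2+k_3$ modulo $2\pi$. Write $v_j=v(k_j)$ and
\[
\Omega(\bk)=E(k_1)-E(k_2)+E(k_3)-E(k_0).
\]
The lattice equations considered here have the form
\begin{equation}\label{general}
i\partial_t\tilde\phi(k_0)=-E(k_0)\tilde\phi(k_0)
+\frac{\sigma}{2\pi}\iint G(\bk)\,\tilde\phi(k_1)\tilde\phi^*(k_2)\tilde\phi(k_3)\,\rd k_1\rd k_3 .
\end{equation}
The coupling $G$ is always assumed to be smooth, invariant under $k_1\leftrightarrow k_3$ and under $k_0\leftrightarrow k_2$, and complex
conjugated by $(k_0,k_2)\leftrightarrow(k_1,k_3)$. Then $N$ is conserved and solutions exist for all times.
Projection of Eq.~(\ref{NLS}) on the band gives the complete Wannier equation, in which $G$ equals
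\[
\Gamma(\bk)=\int_0^1\nu^*(x,k_0)\,\nu(x,k_1)\,\nu^*(x,k_2)\,\nu(x,k_3)\,\rd x .
\]
The equation of Ref.~\cite{Mat} is the case $G\equiv1$.

It will turn out that only a one-dimensional set of values of $\Gamma$ matters. Let $\Sigma$ consist of the quartets with
\[
k_1=k_2=k,\qquad k_3=k_0=k',\qquad k'\in\{k,k^\sharp\},
\]
and of their images under $k_1\leftrightarrow k_3$. On $\Sigma$ one has $\Gamma=\int_0^1\rho_k\rho_{k'}\rd x$,
where $\rho_k=|\nu(\cdot,k)|^2$. These values are fixed by the lengths of the densities in $L^2(0,1)$ and the angle between them:
\[
\gamma(k)=\int_0^1\rho_k^2\,\rd x,\qquad
\cos\alpha(k)=\frac{\int_0^1\rho_k\rho_{k^\sharp}\rd x}{\sqrt{\gamma(k)\gamma(k^\sharp)}} .
\]
Take $\alpha\ge0$ for $|k|\le k_*$ and $\alpha\le0$ otherwise, so that $\alpha(k^\sharp)=-\alpha(k)$. Define two filters
\begin{equation}\label{filters}
A^\pm(k)=\gamma(k)^{1/4}\Big[\cos\Big(\frac\pi4\pm\frac{\alpha(k)}2\Big)\Big]^{1/2}=\sum_mA^\pm_m\re^{-ikm},
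\end{equation}
and write $E(k)=\sum_mE_m\re^{-ikm}$. The new lattice equation is
\begin{equation}\label{new}
i\frac{\rd\phi_n}{\rd t}=-\sum_mE_m\phi_{n-m}+\sigma\sum_\pm\sum_mA^\pm_m|\psi^\pm_{n-m}|^2\psi^\pm_{n-m},
\qquad \psi_n^\pm=\sum_mA_m^\pm\phi_{n-m}.
\end{equation}
Its nonlinear energy is the on-site sum $\frac\sigma2\sum_n(|\psi^+_n|^4+|\psi^-_n|^4)$, and its coupling is
$G=\sum_\pm\prod_{j=0}^3A^\pm(k_j)$. All its coefficients come from the linear Bloch problem.

\medskip\noindent\textbf{Lemma 1.} \emph{One has $\gamma>1$ everywhere, and $0<|\alpha|<\pi/2$ for $k\ne\pm k_*$.
The filters are analytic, so $A_m^\pm$ decay exponentially. The coupling of Eq.~(\ref{new}) equals $\Gamma$ on $\Sigma$.}

\smallskip\noindent\emph{Proof.} The current ${\rm Im}\,(\nu^*\partial_x\nu)$ is independent of $x$ and equals $v(k)/2$.
Hence $\partial_x\nu/\nu=(\partial_x\rho_k+iv)/2\rho_k$ wherever $\rho_k\ne0$.
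Since $\int_0^1\rho_k\rd x=1$, we have $\gamma\ge1$, with equality only if $\rho_k\equiv1$.
In that case $\nu$ is a plane wave and $U$ is constant, so no band is isolated.
If $\alpha(k)=0$, the waves $k$ and $k^\sharp$ have the same density and current, so they are proportional on an interval.
They then have the same energy, are proportional everywhere, and $k=k^\sharp$.
The zeros of $\nu$ are isolated, so $|\alpha|<\pi/2$.

Next, $2|\sin(\alpha/2)|=\|e\|_2$, where $e=\rho_k/\sqrt{\gamma(k)}-\rho_{k^\sharp}/\sqrt{\gamma(k^\sharp)}$ is analytic in $k$.
This gives analyticity of $\alpha$ away from $\pm k_*$. Near either point choose an analytic coordinate $s$ in which
$k\mapsto k^\sharp$ is $s\mapsto-s$. Then $e$ is odd and not identically zero, so $e=s^{2j+1}e_1(s)$ with $e_1(0)\ne0$.
Thus $2\sin(\alpha/2)=\pm s^{2j+1}\|e_1(s)\|_2$ is analytic. Finally,
\[
\sum_\pm A^\pm(k)^2A^\pm(k')^2=\sqrt{\gamma(k)\gamma(k')}\,\cos\frac{\alpha(k)-\alpha(k')}2 ,
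\]
which equals $\int_0^1\rho_k\rho_{k'}\rd x$ for $k'=k$ and for $k'=k^\sharp$. \hfill$\Box$\medskip

The accuracy of any one-band equation depends on the interband mismatches
$\Omega^{(l)}=E(k_1)-E(k_2)+E(k_3)-E^{(l)}(k_0)$. Call the band \emph{nonresonant} if none of them vanishes on any quartet.
This clearly holds when the adjacent gaps are wider than the band. For the lowest band no such restriction is needed.

\medskip\noindent\textbf{Theorem 1.} \emph{If the first gap is open, however narrow it is, the lowest band is nonresonant.}\medskip

The main estimate involves the accumulated nonlinear phase of the lattice solution,
\[
\Lambda(T)=\int_0^T\|\phi(t)\|_\infty^2\,\rd t .
\]
Put $L(T)=\log(2+T)$ for a nonresonant band, and $L(T)=(1+T)^{1/2}$ for any other isolated band.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $G=\Gamma$ on $\Sigma$, as is the case for Eq.~(\ref{new}).
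There is a constant $C$, depending only on $U$, $w$ and $G$, with the following property.
Let $\phi$ be any $\ell^2$ solution of Eq.~(\ref{general}), and let $u$ solve Eq.~(\ref{NLS}) with $u(0)=u_{\phi(0)}$. Then
\begin{equation}\label{bound}
\sup_{0\le t\le T}\|u(t)-u_{\phi(t)}\|_{H^1}\le\delta:=CN^{3/2}L(T)\,\re^{C\Lambda(T)}
\end{equation}
whenever $T\delta^2<1$.}\medskip

The quantity $\Lambda$ can be read off from the lattice solution. It can also be bounded in advance.

\medskip\noindent\textbf{Proposition.} \emph{Fix $G$ and $d,B>0$, and let $N$ be small enough.}

\emph{(a) For all initial data, $\Lambda(T)\le1$ for $T\le cN^{-3/2}$, and $\Lambda(T)\le C(1+N^{3/2}T)$ for all $T$.}

\emph{(b) If the integral of $|\tilde\phi(k,0)|^2$ over the $d$-neighborhoods of $\pm k_*$ is at most $N^{3/2}$,
then $\Lambda(T)\le C_d(1+N^2T)$ for $T\le N^{-9/4}$.}

\emph{(c) If $\|\phi(0)\|_1^2\le BN$, as for the excitation of a single site, then $\Lambda(T)\le1$ for $T\le c_BN^{-2}$.}\medskip

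For a nonresonant band, and so for the lowest band at any depth, the relative error therefore obeys
\begin{equation}\label{rate}
N^{-1/2}\|u-u_\phi\|_{H^1}=O\big(N\log(1/N)\big).
\end{equation}
For any fixed $\tau$, this holds up to $t=\tau N^{-3/2}$ for all data and up to $t=\tau N^{-2}$ in case (b).
In case (c) it holds up to $t=c_BN^{-2}$. The time $N^{-2}$ is the characteristic time of small gap solitons.
No smoothness of the spectrum $\tilde\phi$ is required. For a resonant band, Theorem 2 gives the weaker relative error $O(N^{1/4})$,
for all data and $t\le cN^{-3/2}$. The next theorem shows that the condition on $G$ is necessary and that the power of $N$ in
Eq.~(\ref{rate}) is optimal.

\medskip\noindent\textbf{Theorem 3.} \emph{(i) Let the band be nonresonant, and let $G\ne\Gamma$ at some point of $\Sigma$.
Then there are data of type (b), with $N\to0$, for which $\|u-u_\phi\|_2\ge c\sqrt N$ at a time $T=O(N^{-2})$.}

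\emph{(ii) For any isolated band and $G\equiv1$, there are data with $N\to0$ for which the same happens at a time $T=O(N^{-3/2})$.}

\emph{(iii) For any isolated band there are data in the band, with $N\to0$, for which $u$ lies at an $L^2$ distance at least $cN^{3/2}$
from every field $u_\phi$ at a fixed time.}\medskip

In particular, two is the smallest possible number of on-site terms for a nonresonant band. A single term with an arbitrary smooth filter has
$G=gA^*(k_0)A(k_1)A^*(k_2)A(k_3)$, with $g$ real. If it matches $\gamma(k)$ for all $k$, then it couples the waves $k$ and $k^\sharp$ with strength
$\sqrt{\gamma(k)\gamma(k^\sharp)}$. By Lemma 1 this exceeds the true value, which contains the factor $\cos\alpha<1$.
Thus Theorem 3(i) applies to every such equation, and in particular to every constant $G$.

The familiar models are formal limits of Eq.~(\ref{new}). If overlaps of different Wannier functions are neglected, $\rho_k$
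does not depend on $k$. Then $\alpha=0$ and $\gamma=\int|w|^4\rd x$, and keeping $|m|\le1$ gives the tight-binding equation with its correct coefficient.
A narrow packet at any $k$ sees the coupling $\gamma(k)$, which is the coefficient of the effective mass equation.
The equation of Ref.~\cite{Mat} results from setting $\gamma=1$ and $\alpha=0$. For the lowest band of $U=-\varepsilon\cos2\pi x$, one has
$\gamma(0)=1+O(\varepsilon^2)$, which explains the success of that equation at the bottom of the band.
At the top, however, $\rho_\pi\to2\cos^2\pi x$ and $\gamma(\pi)\to3/2$ as $\varepsilon\to0$, so the discrepancy survives in an arbitrarily weak potential.

It remains to prove the theorems and the Proposition. The absence of interband resonances follows from the factorization of Hill's discriminant.

\medskip\noindent\emph{Proof of Theorem 1.} Let $\Delta(\lambda)$ be half the trace of the monodromy matrix, so that $\Delta=\cos k$
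on every band. It is entire of order $1/2$. The zeros of $1+\Delta$ are the antiperiodic eigenvalues
$\mu_1<\mu_2<\mu_3\le\mu_4\le\dots$. The first gap is $(\mu_1,\mu_2)$, and band $l=1$ lies in $[\mu_2,\mu_3)$~\cite{MW}.
By Hadamard's theorem,
\[
\frac{1+\Delta(\lambda)}2=(\lambda-\mu_1)(\lambda-\mu_2)P(\lambda),\qquad
P(\lambda)=C\prod_{j\ge3}\frac{\mu_j-\lambda}{\mu_j-\mu_1},
\]
where $P$ is positive and decreasing for $\lambda<\mu_3$.
For a given quartet put $\lambda_0=E^{(1)}(k_0)$ and $\lambda_j=E(k_j)$ for $j=1,2,3$.
Let $x_j$ be the distance of $\lambda_j$ from the center of the gap, $b=(\mu_2-\mu_1)/2$, and $y_j=(x_j^2-b^2)^{1/2}$. Then
\[
\Omega^{(1)}=x_2-x_0-x_1-x_3,\qquad |\cos(k_j/2)|=y_j\sqrt{P(\lambda_j)} .
\]
If $\lambda_2$ is not the lowest of the four energies, then $x_2<\max(x_1,x_3)$ and $\Omega^{(1)}<0$.
Otherwise $P(\lambda_2)\ge P(\lambda_j)$ for all $j$. The numbers $k_j-\pi$ also form a quartet, and $|\sin(\cdot/2)|$ is subadditive. Hence
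\[
|\cos(k_2/2)|\le|\cos(k_0/2)|+|\cos(k_1/2)|+|\cos(k_3/2)|,
\]
and so $y_2\le y_0+y_1+y_3$. The triangle inequality for the plane vectors $(y_j,b)$ now gives
\[
x_0+x_1+x_3\ge\big[(y_0+y_1+y_3)^2+9b^2\big]^{1/2}>(y_2^2+b^2)^{1/2}=x_2 .
\]
Thus $\Omega^{(l)}\le\Omega^{(1)}<0$ for all $l\ge1$. \hfill$\Box$\medskip

Inside the band, an error in the coupling is compensated either by a frequency mismatch or by differences of group velocities.
The latter are measured by
\[
S=\sqrt{|v_1-v_2||v_3-v_0|}+\sqrt{|v_3-v_2||v_1-v_0|}+\sqrt{|v_1-v_3||v_2-v_0|}.
\]

\noindent\textbf{Lemma 2.} \emph{If a smooth function $M(\bk)$ vanishes on $\Sigma$, then $|M|\le C(S+|\Omega|^{2/3})$.}

\smallskip\noindent\emph{Proof.} By compactness it suffices to work near each quartet.
The objects $S$, $|\Omega|$ and $\Sigma$ are invariant under the three exchanges listed after Eq.~(\ref{general}).

(1) \emph{Outside $\Sigma$} it is enough to show that $S$ and $\Omega$ do not vanish together.
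If $S=0$, three velocities coincide, and by symmetry we may take $v_1=v_2=v_3$.
If $k_2$ equals $k_1$ or $k_3$, the quartet is in $\Sigma$. Otherwise $k_1=k_3=k$ and $k_2=k^\sharp=k-h$, with $0<|h|\le\pi$. Then
\[
\Omega=2E(k)-E(k-h)-E(k+h)=\int_0^h[v(k-s)-v(k+s)]\,\rd s .
\]
The points $k-s$ and $k+s$ lie on different arcs between $k$ and $k^\sharp$, and $v-v(k)$ has opposite signs on these arcs. Hence $\Omega\ne0$.

(2) \emph{At a point of $\Sigma$ where no $k_j$ equals $\pm k_*$} we may assume $k_1=k_2$ and $k_3=k_0$.
Nearby, $v_1,v_2,v_3$ are coordinates and the line $v_1=v_2=v_3$ lies in $\Sigma$. Therefore $|M|\le C(|v_1-v_2|+|v_1-v_3|)$.
Both $|v_1-v_2|$ and $|v_3-v_0|$ are comparable to $|k_1-k_2|$, so both are at most $CS$.
It follows that $v_2-v_0=v_1-v_3+O(S)$. Then $|v_1-v_3|^2\le S^2+CS|v_1-v_3|$, which gives $|v_1-v_3|\le CS$.

(3) \emph{The remaining points} have all $k_j=k_*$, or all $k_j=-k_*$, and the two cases are alike.
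Put $p=k_1-k_2$, $q=k_3-k_2$ and $\beta=E'''(k_*)/2$, and define $\theta$ by
\[
\beta\theta=\int_0^1\!\!\int_0^1E''(k_2+sp+s'q)\,\rd s\,\rd s',\qquad\text{so that}\qquad\Omega=-\beta pq\theta .
\]
To first order $\theta=k_1+k_3-2k_*$, so $p,q,\theta$ are local coordinates. Let $R_1\ge R_2\ge R_3$ be their absolute values in decreasing order.
For $p=0$ one has $v_3-v_2=\beta q\theta$, and for $q=0$ one has $v_1-v_2=\beta p\theta$. Hence all three coordinate axes lie in $\Sigma$.
In particular $\nabla M$ vanishes at the origin, and comparison with the nearest axis gives $|M|\le CR_1R_2$.

If $R_3\ge R_1/2$, this is at most $C|\Omega|^{2/3}$. Suppose that $R_3<R_1/2$. The divided difference
$D(k,k')=[v(k)-v(k')]/(k-k')$ is analytic and equals $\beta(k+k'-2k_*)+O(R_1^2)$. Thus
\[
v_1-v_2=\beta p\,[\theta-q+O(R_1^2)],\qquad v_0-v_3=\beta p\,[\theta+q+O(R_1^2)].
\]
If $|p|$ is the middle one of the three numbers, then $|\theta\pm q|\ge R_1/2$ and $S\ge cR_1R_2$. The same holds for $|q|$, by symmetry.
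If $|\theta|$ is the middle one, we may assume $|p|=R_3$ and $|q|=R_1$, and use
\[
v_1-v_3=(p-q)D(k_1,k_3),\qquad v_0-v_2=(p+q)D(k_0,k_2).
\]
Each of these two divided differences deviates from $\beta\theta$ by an analytic function that vanishes for $p=0$ and has zero gradient at the origin.
The deviation is therefore $O(|p|R_1)$, which is small compared with $|\theta|$. Again $S\ge cR_1R_2$. \hfill$\Box$\medskip

Let $\re^{itE}$ denote the linear lattice flow. Since $E''$ and $E'''$ never vanish together, van der Corput's lemma~\cite{Stein} gives
$\|\re^{itE}f\|_\infty\le C|t|^{-1/3}\|f\|_1$. For any time interval $I$ it follows that
\[
\Big\|\int_I\re^{-itE}f(t)\,\rd t\Big\|_2^2\le C\iint_{I\times I}\frac{\|f(t)\|_1\|f(s)\|_1}{|t-s|^{1/3}}\,\rd t\,\rd s
\le C|I|^{2/3}\int_I\|f(t)\|_1^2\,\rd t .
\]
By duality one obtains the standard Strichartz bound
\begin{equation}\label{strich}
\int_I\|\re^{itE}f\|_\infty^2\,\rd t\le C|I|^{2/3}\|f\|_2^2 .
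\end{equation}
If $\tilde f$ vanishes in fixed neighborhoods of $\pm k_*$, a smooth cutoff can be inserted. The decay is then $|t|^{-1/2}$,
and $|I|^{2/3}$ is replaced by $|I|^{1/2}$. From now on put $K(x)=\min(T,1/|x|)$.

\medskip\noindent\textbf{Lemma 3.} \emph{For $M$ as in Lemma 2 and any functions $F_j\ge0$ on the circle,
\[
\int|M|\,K(\Omega)\prod_{j=0}^3F_j(k_j)\,\rd\bk\le C\log(2+T)\prod_{j=0}^3\|F_j\|_2 ,
\]
where $\rd\bk=\rd k_1\rd k_2\rd k_3$.}

\smallskip\noindent\emph{Proof.} Normalize $\|F_j\|_2=1$. It suffices to show that
\begin{equation}\label{level}
\int_{|\Omega|\le\epsilon}|M|\prod_jF_j\,\rd\bk\le C\epsilon\qquad(\epsilon>0).
\end{equation}
Indeed, $\Omega$ is bounded. The set $|\Omega|\le1/T$ and the $O(\log(2+T))$ dyadic shells that cover the rest then each contribute a constant.
By Lemma 2, $|M|$ may be replaced by $S+\epsilon^{2/3}$.

By the Cauchy--Schwarz inequality, the square of the contribution of the first term of $S$ is at most
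\[
\int_{|\Omega|\le\epsilon}|v_3-v_0|\,F_1^2F_2^2\,\rd\bk\ \int_{|\Omega|\le\epsilon}|v_1-v_2|\,F_3^2F_0^2\,\rd\bk .
\]
For fixed $k_1\ne k_2$, the derivative $\partial\Omega/\partial k_3=v_3-v_0$ vanishes only where $k_3^\sharp-k_3=k_1-k_2$.
This happens twice, because $k^\sharp-k$ decreases monotonically by $4\pi$ around the circle.
So $\Omega$ has two arcs of monotonicity, and the $k_3$ integral in the first factor is at most $4\epsilon$.
The second factor, and the second term of $S$, are treated in the same way.
For the third term fix $k_1$ and $k_3$. The derivative $\partial\Omega/\partial k_2=v_0-v_2$ vanishes only where $2k_2$ or $k_2+k_2^\sharp$ equals $k_1+k_3$.
The analytic map $k\mapsto k+k^\sharp$ is either constant or has finitely many critical points.
The number of zeros is thus uniformly bounded for almost all $k_1+k_3$, and the same argument applies.

For the term $\epsilon^{2/3}$, bound the indicator of $|\Omega|\le\epsilon$ by $\re^{1-\Omega^2/\epsilon^2}$ and write this Gaussian as a Fourier integral.
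If $f_j(t)$ is the linear lattice solution with initial spectrum $F_j$, then
\[
\int_{|\Omega|\le\epsilon}\prod_jF_j\,\rd\bk\le C\epsilon\int\re^{-\epsilon^2t^2/4}\,\|f_0\|_2\|f_1\|_2\|f_2\|_\infty\|f_3\|_\infty\,\rd t\le C\epsilon^{1/3}.
\]
The last step is Eq.~(\ref{strich}), applied on intervals of length $1/\epsilon$. This proves Eq.~(\ref{level}). \hfill$\Box$\medskip

To pass to nonlinear solutions, write the cubic term of Eq.~(\ref{general}) in the site representation as $\sigma\mathcal N(\phi)$. Here
$\mathcal N(\phi)_n=\sum_{\mathbf m}g_{\mathbf m}\phi_{n-m_1}\phi^*_{n-m_2}\phi_{n-m_3}$, and $\sum|g_{\mathbf m}|<\infty$ because $G$ is smooth. Hence
\begin{equation}\label{cubic}
\|\mathcal N(\phi)\|_2\le C\sqrt N\,\|\phi\|_\infty^2 .
\end{equation}
Put $a(k,t)=\re^{-itE(k)}\tilde\phi(k,t)$ and $F(k)=|a(k,0)|+\int_0^T|\partial_ta(k,t)|\,\rd t$.
Minkowski's inequality and Eq.~(\ref{cubic}) give $\|F\|_2\le\sqrt N\,(1+C\Lambda(T))$.
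Let $z(s)$ be a product of factors $a_j=a(k_j,s)$ or their conjugates. By the product rule, $|z(0)|+\int_0^T|z'|\,\rd s\le\prod F(k_j)$.
Writing $z(s)=z(0)+\int_0^sz'$ and exchanging the integrations, one finds
\begin{equation}\label{osc}
\Big|\int_0^t\re^{isx}z(s)\,\rd s\Big|\le2K(x)\prod F(k_j),\qquad 0\le t\le T .
\end{equation}

\noindent\emph{Proof of Theorem 2.} The error $r=u-u_\phi$ vanishes at $t=0$ and satisfies
\[
i\partial_tr=-Hr+\sigma(|u|^2u-|u_\phi|^2u_\phi)+\sigma\mathcal R,\qquad \mathcal R=|u_\phi|^2u_\phi-u_{\mathcal N(\phi)} .
\]
Expand $Y(t)=\int_0^t\re^{-isH}\mathcal R(s)\,\rd s$ in the Bloch waves of all bands. Its squared $H^1$ norm is equivalent to the sum of the squared
$L^2(\rd k_0)$ norms of the components, each weighted by one plus the absolute value of its energy.
The component in the chosen band is
\[
\frac1{2\pi}\iint(\Gamma-G)\int_0^t\re^{is\Omega}a_1a_2^*a_3\,\rd s\,\rd k_1\rd k_3 .
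\]
By Eq.~(\ref{osc}), duality and Lemma 3, its $L^2$ norm is at most $C\log(2+T)\|F\|_2^3$.

For the component $Y_l$ in another band, $\Omega$ is replaced by $\Omega^{(l)}$, and $\Gamma-G$ by an overlap integral bounded by $\sup|\nu|^3$.
Equation (\ref{osc}) and the Cauchy--Schwarz inequality give
\[
|Y_l(k_0)|^2\le C\iint K(\Omega^{(l)})^2\,\rd k_1\rd k_3\ \iint F(k_1)^2F(k_2)^2F(k_3)^2\,\rd k_1\rd k_3 ,
\]
and the last factor has integral $\|F\|_2^6$ over $k_0$. One has $|\Omega^{(l)}|\ge c(1+|E^{(l)}(k_0)|)$ for all large $l$.
For a nonresonant band this holds for every $l$, by compactness. Since $E^{(l)}\ge\pi^2l^2-\|U\|_\infty$, these components together contribute at most
$C\|F\|_2^6$ to $\|Y\|_{H^1}^2$.

For a resonant band, finitely many $l$ remain. Fix $k_0$ and consider a critical point of $\Omega^{(l)}$ as a function of $(k_1,k_3)$. There $v_1=v_2=v_3$.
If $k_2$ equals $k_1$ or $k_3$, then $\Omega^{(l)}=E(k_0)-E^{(l)}(k_0)\ne0$. Otherwise $k_1=k_3=k$ and $k_2=k^\sharp\ne k$.
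The Hessian then has the eigenvalues $E''(k)$ and $E''(k)-2E''(k^\sharp)$, which have the same sign.
So near each zero of $\Omega^{(l)}$, either a first derivative is bounded away from zero, or $\pm\Omega^{(l)}$ is uniformly convex.
In both cases the set $|\Omega^{(l)}|\le\epsilon$ has area at most $C\epsilon$. (In the convex case use polar coordinates $\varrho,\varphi$ about the minimum,
where $|\partial_\varrho\Omega^{(l)}|\ge c\varrho$.) By compactness this is uniform in $k_0$, and $\iint K(\Omega^{(l)})^2\rd k_1\rd k_3\le CT$.
Altogether, for any isolated band,
\[
\sup_{t\le T}\|Y(t)\|_{H^1}\le CL(T)N^{3/2}(1+\Lambda(T))^3 .
\]

The group $\re^{itH}$ is uniformly bounded on $H^1$, which is an algebra. The decay of $w$ gives
$\|u_\phi\|_\infty+\|\partial_xu_\phi\|_\infty\le C\|\phi\|_\infty$. Duhamel's formula therefore yields
\[
\|r(t)\|_{H^1}\le C\|Y(t)\|_{H^1}+C\int_0^t\big(\|\phi\|_\infty^2+\|r\|_{H^1}^2\big)\|r\|_{H^1}\,\rd s .
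\]
As long as $\int_0^t\|r\|_{H^1}^2\rd s\le1$, Gronwall's inequality gives $\|r(t)\|_{H^1}\le\delta$, with a suitable constant in Eq.~(\ref{bound}).
The integral is then at most $T\delta^2<1$. By continuity, the solution and the estimate extend to $t=T$. \hfill$\Box$

\medskip\noindent\emph{Proof of the Proposition.} For an interval $I$ with left end $t_I$, put $\Lambda_I=\int_I\|\phi\|_\infty^2\rd t$.
Let $0\le\chi(k)\le1$ be a Fourier multiplier. Duhamel's formula and Eqs.~(\ref{strich}) and (\ref{cubic}) give
\begin{equation}\label{duh}
\int_I\|\chi\phi\|_\infty^2\,\rd t\le C|I|^{2/3}\big(\|\chi\phi(t_I)\|_2^2+N\Lambda_I^2\big).
\end{equation}
Take $\chi=1$. By continuity in $|I|$, one obtains $\Lambda_I\le1$ for $|I|\le cN^{-3/2}$, which proves (a).
In case (c), the linear term is bounded instead by the $|t|^{-1/3}$ decay, so that $\Lambda(T)\le CBNT^{1/3}+CNT^{2/3}\Lambda(T)^2$.
By continuity, $\Lambda(T)\le2CBNT^{1/3}\le1$ when $BN^2T$ is small.

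For (b), choose a smooth $\chi$ that equals 1 within $d/2$ of $\pm k_*$ and vanishes at distances above $d$.
With $\chi_j=\chi(k_j)$, the symmetries of $G$ give
\[
\frac{\rd}{\rd t}\|\chi\phi\|_2^2=\frac\sigma{4\pi}\,{\rm Im}\int(\chi_0^2-\chi_1^2+\chi_2^2-\chi_3^2)\,G\,\re^{it\Omega}a_0^*a_1a_2^*a_3\,\rd\bk .
\]
The bracket vanishes on $\Sigma$. By Eq.~(\ref{osc}) and Lemma 3, $\|\chi\phi\|_2^2$ changes by at most $C_dN^2\log(2+|I|)$ on an interval with $\Lambda_I\le1$.

Divide $[0,t]$, where $t\le N^{-9/4}$, into consecutive intervals of length $\eta N^{-2}$, the last one possibly shorter.
Suppose that $\Lambda_I\le1$ on each of them. There are $O(N^{-1/4})$ intervals, so $\|\chi\phi\|_2^2\le2N^{3/2}$ throughout for small $N$.
Split one interval $I$ into $J=\lceil N^{-1/4}\rceil$ pieces $I'$ with $\Lambda_{I'}\le1/J$. Equation (\ref{duh}) on each piece and H\"older's inequality give
\[
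\int_I\|\chi\phi\|_\infty^2\,\rd t\le CJ^{1/3}|I|^{2/3}\big(N^{3/2}+NJ^{-2}\big)\le CN^{1/12}.
\]
For $(1-\chi)\phi$, Eq.~(\ref{duh}) holds with $|I|^{1/2}$ in place of $|I|^{2/3}$, and gives the bound $C_d\sqrt\eta$.
Hence $\Lambda_I\le1/2$ if first $\eta$ and then $N$ are small. By continuity the supposition holds up to $t=N^{-9/4}$, and (b) follows. \hfill$\Box$

\medskip\noindent\emph{Proof of Theorem 3.} (i) Put $M=G-\Gamma$. By symmetry and continuity, $M$ takes a value $M_0\ne0$ at a quartet
$k_1=k_2=\kappa'$, $k_3=k_0=\kappa$, where $\kappa'\in\{\kappa,\kappa^\sharp\}$ and $\kappa\notin\{0,\pi,\pm k_*\}$.
Choose $\kappa'=\kappa$ unless $M(k,k,k,k)\equiv0$. The excluded values of $\kappa$ are exactly those with $2\kappa^\sharp=2\kappa$ modulo $2\pi$.
Let $a(k,0)$ be the indicator function of the $h$-neighborhood of $\{\kappa,\kappa'\}$. Then $2h\le N\le4h$, and the data are of type (b) for small $h$.
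Put $T=\tau h^{-2}$.

For either coupling, $G$ or $\Gamma$, Young's inequality gives $\|\partial_ta\|_j\le C\|a\|_1^2\|a\|_j$ for $j=1,2$.
For small $\tau$ and $t\le T$ it follows that $\|a(t)-a(0)\|_j\le C\tau h^{1/j}$ and $\Lambda(T)\le C\tau$.
Freezing $a$ at its initial value in the cubic term thus changes $a(T)$ by $O(\tau^2h^{1/2})$ in $L^2$.
Up to this error, the two lattice solutions differ by
\[
-\frac{i\sigma}{2\pi}\iint M(\bk)\,a(k_1,0)\,a(k_2,0)\,a(k_3,0)\int_0^T\re^{is\Omega}\,\rd s\,\rd k_1\rd k_3 .
\]
For $|k_0-\kappa|\le h$, the only contributions come from $(k_1,k_2,k_3)$ within $h$ of $(\kappa',\kappa',\kappa)$, $(\kappa,\kappa',\kappa')$ or $(\kappa,\kappa,\kappa)$.
Each of these regions has area comparable to $h^2$. On them $\Omega=O(h^2)$, since $\Omega$ and its gradient vanish on $\Sigma$.
On the first two, $M=M_0+O(h)$. On the third, if it is distinct from them, $M=O(h)$.
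The displayed expression therefore has modulus at least $c\tau$ for $|k_0-\kappa|\le h$, when $\tau$ and $h$ are small.
So the $L^2$ distance between the lattice solutions is at least $(c\tau-C\tau^2)h^{1/2}$. Fix a small $\tau$ and let $h\to0$.
By Theorem 2, the solution with coupling $\Gamma$ is within $o(\sqrt N)$ of $u$, and (i) follows.

(ii) Take $a(k,0)=h^{1/2}$ for $|k-k_*|\le h$ and zero elsewhere, and put $T=\tau h^{-3}$. Now $N=2h^2$, and again $T\|a(0)\|_1^2=O(\tau)$.
On the contributing quartets, $\Omega=-\beta pq\theta=O(h^3)$ and $M=1-\gamma(k_*)+O(h)$, where $\gamma(k_*)>1$ by Lemma 1.
The same computation gives a distance of at least $(c\tau-C\tau^2)h$. Theorem 2 applies to the coupling $\Gamma$ because $T\delta^2=O(\tau^2)$,
and it gives $\delta=O(h^{3/2})=o(\sqrt N)$.

(iii) Let $\Pi$ be the projection on the band. Since $\rho_k$ is not constant, $|\nu|^2\nu$ is not proportional to $\nu$.
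Hence $(1-\Pi)|f|^2f\ne0$ if $f$ is a normalized field in the band whose spectrum is constant on a sufficiently short interval and zero elsewhere.
For $u(0)=\sqrt Nf$ and $t\le1$, one iteration of Duhamel's formula gives
\[
(1-\Pi)u(t)=-i\sigma N^{3/2}\big[\,t\,(1-\Pi)|f|^2f+o(t)\big]+O(N^{5/2}),
\]
where $o(t)$ does not depend on $N$. It remains to fix a small $t>0$. \hfill$\Box$\medskip

In conclusion, the evolution of a small-norm state in a nonresonant band is determined, up to a relative error $O(N\log(1/N))$,
by three functions of the quasimomentum: the energy $E$, the self-phase coefficient $\gamma$, and the angle $\alpha$.
Equation (\ref{new}) encodes them with the smallest possible number of on-site terms. For the lowest band this requires only an open first gap.
Three questions are left open. The constants depend on the potential, so the theorems do not contain the deep-lattice results of Refs.~\cite{PS,Sacchetti}.
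It is not known whether the logarithm can be removed. For resonant higher bands, only the relative error $O(N^{1/4})$ up to times $cN^{-3/2}$
has been established for general data.

\end{document}
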